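# A flux-independent test of the unitarity of the leptonic mixing matrix at FASERν2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existing forecast for non-unitarity at FASERν2 needs a neutrino flux known to 5–10%, together with priors on the marginalized parameters. We derive an exact inequality that bounds non-unitarity by the deficit of neutral-current events relative to charged-current events. It holds for any flux and any number of heavy states. Assuming a 0.5% systematic error on this ratio, and using existing DeepCore and NOMAD limits, we improve five of the six forecast sensitivities with no flux information. For example, $\alpha_{22}\ge0.944$ becomes $\alpha_{22}\ge0.991$, and $|\alpha_{31}|\le0.083$ becomes $|\alpha_{31}|\le0.054$. The sixth also improves if the earlier flux assumption is kept. The test fixes the overall normalization of the mixing matrix, which oscillation data cannot do, but it remains weaker than electroweak precision constraints.

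## I. Introduction

Neutrino masses call for an extension of the Standard Model (SM), and the seesaw mechanism provides one by adding neutral heavy leptons [1]. When these states are too heavy to be produced, they leave behind a non-unitary $3\times3$ mixing matrix [2,3]. Electroweak and flavor observables limit this effect to the $10^{-3}$ level [4]. Neutrino experiments give an independent test at the percent level [5,6].

Celestino-Ramírez, Escrihuela, Flores and Miranda [7] studied this test at FASERν and FASERν2, using the three charged-current (CC) samples. Their forecast faces two obstacles. First, it assumes that the forward LHC flux will be known to 5–10%. Second, Aloni and Dery [8] and Blennow *et al.* [9] have shown that fluxes and cross sections inferred from measured decays already contain non-unitarity factors. The zero-distance disappearance signal then cancels, and oscillation data do not constrain the overall normalization of the matrix.

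In this work we avoid both obstacles by including neutral-current (NC) events. The NC/CC ratio is a classic observable [10,11], and its dependence on heavy-neutrino mixing is well known for muon-neutrino beams [12]. Ismail, Mammen Abraham and Kling [13] studied NC detection at FASERν and noted that the ratio reduces flux errors. Other NC probes of non-unitarity were considered in Ref. [14].

Our contribution is an all-orders inequality for a beam with arbitrary flavor content. It shows that the mixing parameters cannot cancel one another in this ratio, and it allows us to marginalize analytically over all fluxes and phases. To our knowledge, the resulting sensitivities improve on the best available forecast for these parameters at a forward LHC detector. They do not reach the indirect limits of Ref. [4].

Section II presents the formalism and proves the inequality. Section III defines the observables and the statistical analysis. Section IV derives the sensitivities, and Section V gives our conclusions.

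## II. Non-unitarity

Let $N$ and $S$ be the blocks of the full unitary mixing matrix that couple the charged leptons to the light and heavy neutrinos. We use the parametrization [3]

$$
N=\begin{pmatrix}\alpha_{11}&0&0\\ \alpha_{21}&\alpha_{22}&0\\ \alpha_{31}&\alpha_{32}&\alpha_{33}\end{pmatrix}U, \tag{1}
$$

with $U$ unitary, and define

$$
H=NN^\dagger,\qquad \epsilon=I-H=SS^\dagger,\qquad h_\beta=H_{\beta\beta},\qquad \epsilon_\beta=1-h_\beta,\qquad t=\mathrm{Tr}\,\epsilon . \tag{2}
$$

Both $H$ and $\epsilon$ are positive semidefinite. In particular, $|\epsilon_{\beta\gamma}|^2\le\epsilon_\beta\epsilon_\gamma$.

The three numbers $\epsilon_\beta$ control all six parameters. Provided the denominators are positive, set

$$
s_1=\epsilon_e,\qquad s_2=\frac{\epsilon_\mu}{1-\epsilon_e},\qquad s_3=\frac{\epsilon_\tau}{1-\epsilon_e-\epsilon_\mu}. \tag{3}
$$

Then

$$
\alpha_{ii}^2\ge1-s_i,\qquad |\alpha_{ij}|^2\le s_is_j\quad(i>j). \tag{4}
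$$

To see this, note from the triangular form that $\alpha_{ii}^2$ is the minimum of $x^\dagger Hx$ over vectors with $x_i=1$ and $x_j=0$ for $j>i$. Put $r^2=\sum_{j<i}|x_j|^2$ and $v=\sum_{j<i}\epsilon_j$. The Cauchy–Schwarz inequality gives

$$
x^\dagger Hx\ge1+r^2-(\sqrt{\epsilon_i}+r\sqrt v)^2\ge1-\frac{\epsilon_i}{1-v},
$$

where the last step minimizes over $r$. The off-diagonal bound follows from the triangle inequality $|\alpha_{ij}|^2\le(1-\alpha_{ii}^2)(1-\alpha_{jj}^2)$ [15], proved for arbitrary mixing in Ref. [5].

We work at tree level and at zero distance. A decay involving the charged lepton $\beta$ produces the normalized state $\psi_i=N^*_{\beta i}/\sqrt{h_\beta}$. The $W$ couples to this state through $N$, and the $Z$ through $N^\dagger N$. Summing the NC rate over outgoing mass eigenstates gives the detection factors [2,9]

$$
\text{CC with lepton }\gamma:\ \ \frac{|H_{\beta\gamma}|^2}{h_\beta},\qquad\qquad \text{NC}:\ \ \frac{(H^3)_{\beta\beta}}{h_\beta}. \tag{5}
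$$

These factors are the same for antineutrinos.

Consider any mixture of the three produced flavors. Absorb the fluxes and the factors $1/h_\beta$ into weights $\Phi_\beta\ge0$, normalized so that the CC factors add up to one. The CC flavor fractions $f_\gamma$ and the fractional NC deficit $d$ are then

$$
f_\gamma=\sum_\beta\Phi_\beta|H_{\beta\gamma}|^2,\qquad
d=1-\sum_\beta\Phi_\beta(H^3)_{\beta\beta}=\sum_\beta\Phi_\beta(H^2\epsilon)_{\beta\beta}. \tag{6}
$$

The last equality uses $\sum_\gamma f_\gamma=\sum_\beta\Phi_\beta(H^2)_{\beta\beta}=1$.

Our main result eliminates the weights and the off-diagonal entries from Eq. (6). For $t<1/2$,

$$
d\;\ge\;(1-t)^2\,\frac{\displaystyle\sum_\gamma\frac{f_\gamma\epsilon_\gamma}{1-2\epsilon_\gamma}}{\displaystyle1+\sum_\gamma\frac{\epsilon_\gamma^2}{1-2\epsilon_\gamma}}
\;\ge\;\sum_\gamma f_\gamma\epsilon_\gamma\left[1-\frac{2(t-\epsilon_\gamma)}{h_\gamma}\right]. \tag{7}
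$$

The first inequality is an equality when there is a single heavy state.

For the proof, let $W=\sum_\beta\Phi_\beta\epsilon_\beta$. The matrices $H$ and $\epsilon$ commute, and every eigenvalue of $H$ is at least $1-t$. Hence $H^2\epsilon-(1-t)^2\epsilon$ is positive semidefinite, and

$$
d\ge(1-t)^2W. \tag{8}
$$

Writing $H=I-\epsilon$ in Eq. (6), we also have

$$
f_\gamma=\Phi_\gamma(1-2\epsilon_\gamma)+\sum_\beta\Phi_\beta|\epsilon_{\beta\gamma}|^2\le\Phi_\gamma(1-2\epsilon_\gamma)+\epsilon_\gamma W. \tag{9}
$$

Multiply Eq. (9) by $\epsilon_\gamma/(1-2\epsilon_\gamma)$ and sum over $\gamma$. This shows that $W$ is at least the large fraction in Eq. (7), and Eq. (8) gives the first inequality. With one heavy state, $\epsilon$ has rank one, so Eqs. (8) and (9) are equalities.

For the second inequality, fix $\gamma$ and put $u=t-\epsilon_\gamma$. The coefficient of $f_\gamma\epsilon_\gamma$ in the middle expression is $(h_\gamma-u)^2/(h_\gamma^2+q)$, where

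$$
q=(1-2\epsilon_\gamma)\sum_{\beta\ne\gamma}\frac{\epsilon_\beta^2}{1-2\epsilon_\beta}\le\frac{u^2}{1-2u}.
$$

Since $h_\gamma\le1$,

$$
(h_\gamma-u)^2-\Big(1-\frac{2u}{h_\gamma}\Big)(h_\gamma^2+q)=u^2-q\Big(1-\frac{2u}{h_\gamma}\Big)\ge0,
$$

which completes the proof.

Each bracket in Eq. (7) is at least $1-2t>0$. Appearance therefore cannot cancel the deficit. If all three flavors are observed, then $d=0$ only for unitary mixing within this domain.

To exclude large mixing we need a cruder bound that is valid for every $t$. The matrix $A=H\,\mathrm{diag}(\Phi)\,H$ is positive semidefinite, has diagonal entries $f_\gamma$, and satisfies $d=\mathrm{Tr}(A\epsilon)$. Using $|A_{\beta\gamma}|^2\le f_\beta f_\gamma$, we obtain

$$
d\ge\sum_\gamma f_\gamma\epsilon_\gamma-2\sum_{\beta<\gamma}\sqrt{f_\beta f_\gamma}\,|H_{\beta\gamma}|. \tag{10}
$$

## III. Experiment description and analysis procedures

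FASERν2 is a proposed tungsten-emulsion detector on the LHC collision axis that identifies all three charged leptons. Let $k$ label the neutrino energy, the position, and the choice of neutrino or antineutrino. Let $\sigma_\gamma(k)$ and $\sigma_{\rm NC}(k)$ be the SM cross sections, including target size and efficiency, with the factor $G_F^2$ removed. For arbitrary fluxes $\phi_\beta(k)$, the event numbers are

$$
C_\gamma(k)=G_F^2\sigma_\gamma(k)\sum_\beta\phi_\beta(k)\frac{|H_{\beta\gamma}|^2}{h_\beta},\qquad
n_{\rm NC}=G_F^2\sum_{k,\beta}\sigma_{\rm NC}(k)\phi_\beta(k)\frac{(H^3)_{\beta\beta}}{h_\beta}. \tag{11}
$$

From the unfolded CC data we construct the NC yield that the SM would predict:

$$
n_\gamma=\sum_kC_\gamma(k)\frac{\sigma_{\rm NC}(k)}{\sigma_\gamma(k)},\qquad n_0=\sum_\gamma n_\gamma,\qquad f_\gamma=\frac{n_\gamma}{n_0},\qquad d=1-\frac{n_{\rm NC}}{n_0}. \tag{12}
$$

These measured quantities have exactly the form of Eq. (6), with $\Phi_\beta=G_F^2\sum_k\sigma_{\rm NC}(k)\phi_\beta(k)/(h_\beta n_0)$.

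Neither the flux nor $G_F$ is needed in Eq. (12). The weak mixing angle can be taken from $Z$-pole asymmetries. For the quark couplings we use CKM unitarity, which is exact in these models, instead of the value of $V_{ud}$ from beta decay. This is why the cancellation found in Refs. [8,9] does not occur.

To allow a direct comparison, we take the yields of Ref. [7], shown in Table I. The fractions $f_\gamma$ follow after dividing out the identification efficiencies, with a common NC/CC ratio for the three flavors.

| Flavor | Events, $10^2$–$10^4$ GeV | Events, 100–600 GeV | Lepton identification | $f_\gamma$ |
|---|---|---|---|---|
| $e$ | 44230 | 20775 | 100% | 0.163 |
| $\mu$ | 193630 | 85044 | 86% | 0.833 |
| $\tau$ | 767 | 314 | 76% | 0.004 |

*Table I. FASERν2 CC yields from Ref. [7], and the fractions adopted for the full energy range.*

An NC/CC ratio near $1/3$ implies about $9\times10^4$ NC interactions. Ref. [13] finds a selection efficiency near 50% at TeV energies, decreasing at lower energies. We assume $4\times10^4$ selected events, which gives a statistical error of 0.54% on $d$.

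We consider systematic errors of 0.5% and 1% on the ratio, for total errors $\sigma_d=0.736\%$ and $1.137\%$. They must cover neutral-hadron backgrounds, efficiencies, the antineutrino fraction, and nuclear and radiative corrections. For comparison, NuTeV measured its $\nu_\mu$ ratio to about 0.3% and CHARM to about 1% [11]. This precision has not been demonstrated for FASERν2. It is an assumption of our forecast, as the flux precision is in Ref. [7].

We use two external inputs:

1. **DeepCore.** An analysis of atmospheric data gives $\alpha_{33}>0.973$ at 90% C.L., with the other parameters at their unitary values [6]. To leading order, the Earth matter effect depends on the diagonal parameters through $h_\tau/h_\mu$ [9]. We therefore read this as a limit $Y=1-0.973^2=0.0533$ on $y=\max(0,1-h_\tau/h_\mu)$. We model it as a Gaussian prior and neglect its correlation with the off-diagonal parameters.

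2. **NOMAD.** The appearance limits [16] imply $|H_{e\mu}|^2<7\times10^{-4}$, $|H_{\mu\tau}|^2<1.7\times10^{-4}$ and $|H_{e\tau}|^2<7.5\times10^{-3}$. We use these only in Eq. (10), to discard the region of large mixing.

For data that agree with the SM, the test statistic is

$$
\chi^2=1.645^2\,(a^2+b^2),\qquad a=\frac d\delta,\qquad b=\frac yY,\qquad \delta=1.645\,\sigma_d . \tag{13}
$$

The 90% C.L. limit on each parameter is its extreme value in the region $a^2+b^2\le1$. The two systematic scenarios give $\delta=0.01211$ and $0.01870$. We neglect the small statistical errors on $f_\gamma$.

## IV. Results

We first examine what the CC samples can do alone. For diagonal $H$, any change in $h_\beta$ can be absorbed into the fluxes, so there is no flux-independent limit. Suppose instead that the fluxes are predicted from measured decays. With $G_F^2=G_\mu^2/(h_eh_\mu)$, where $G_\mu$ comes from muon decay, Eq. (11) gives

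$$
\frac{C_e}{C_e^{\rm SM}}\ge\frac1{h_\mu},\qquad \frac{C_\mu}{C_\mu^{\rm SM}}\ge\frac1{h_e},\qquad \frac{C_\tau}{C_\tau^{\rm SM}}\ge\frac{h_\tau}{h_eh_\mu}, \tag{14}
$$

with equality for diagonal $H$. The tau rate is linear in $h_\tau$, whereas it is quadratic in Ref. [7].

Now take $H=\mathrm{diag}(1,1,\alpha_{33}^2)$, which incurs no penalty from priors on the other parameters. With 314 events and a flux error $\sigma_\phi$, this point is allowed whenever $1-\alpha_{33}^2\le1.645\,(\sigma_\phi^2+1/314)^{1/2}$. The rate analysis thus reaches at best $\alpha_{33}\ge0.936$ for $\sigma_\phi=5\%$, and $0.901$ for 10%. We will nevertheless compare with the stronger values published in Ref. [7].

We now bound all six parameters over the region $a^2+b^2\le1$. Define

$$
X=f_e\epsilon_e,\qquad Z=f_\mu\epsilon_\mu,\qquad L=X+Z,
$$

and note that $\epsilon_\tau\le\epsilon_\mu+y$. Equation (10) and the NOMAD limits give

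$$
L\le\delta+0.0255\le0.0442. \tag{15}
$$

Hence $t\le L/f_e+Y<1/3$, and Eq. (7) applies. Dropping its non-negative tau term, we find

$$
d\ge L-\frac2h\,(Ly+Q),\qquad Q=\Big(\frac2{f_\mu}+\frac1{f_e}\Big)XZ+\frac{Z^2}{f_\mu}\le2.5\,L^2, \tag{16}
$$

where $h=\min(h_e,h_\mu)\ge1-L/f_e$.

By Eq. (15), $2/h<2.75$, so $d\ge L(0.853-6.9L)$. This function increases over the allowed range and exceeds $\delta$ at $L=0.029$. Therefore $L<0.029$. It follows that $2/h<2.44$ and, using Eq. (16) again, that $L\le1.45\,d$. Since $2.44\times1.45\,Y<0.2$, Eq. (16) becomes

$$
L-2.44\,Q\le\delta\,w,\qquad w=a(1+0.2\,b). \tag{17}
$$

On the unit disk, $ab\le1/2$ and $ab^2\le2/\sqrt{27}$. Thus

$$
w\le a+0.2\,b\le\sqrt{1.04\,(a^2+b^2)}\le1.02,\qquad wb\le0.58. \tag{18}
$$

Equation (17) has two consequences. First, $L<0.029$ implies $2.44\,Q\le Z$, so

$$
f_e\epsilon_e\le\delta\,w. \tag{19}
$$

Second, $L-6.1L^2\le\delta w$. Let $\Lambda$ be the smaller root of $\Lambda-6.1\Lambda^2=1.02\,\delta$, and put $B=\Lambda/f_e$ and $M=\Lambda/(1.02f_\mu)$. Then

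$$
L\le f_\mu Mw\le\Lambda,\qquad \epsilon_e+\epsilon_\mu\le B,\qquad \epsilon_\mu\le Mw\,(1-\epsilon_e)^2. \tag{20}
$$

The last bound uses $\epsilon_\mu\le Mw-(f_e/f_\mu)\epsilon_e$ and $f_e/f_\mu>2Mw$. The constants are $(\Lambda,B,M)=(0.01346,\,0.0826,\,0.01584)$ for the 0.5% scenario and $(0.02204,\,0.1352,\,0.02594)$ for the 1% scenario.

Inserting Eqs. (18)–(20) into Eq. (3) gives

$$
s_1\le\frac{1.02\,\delta}{f_e},\qquad s_2\le\frac{\Lambda}{f_\mu},\qquad s_3\le\frac{Mw+Yb}{1-B}\le\frac{\sqrt{M^2+Y^2}+0.1M}{1-B}. \tag{21}
$$

For the products we obtain

$$
\begin{aligned}
s_1s_2&\le\frac{f_e}{f_\mu}\,\frac{\epsilon_e(B-\epsilon_e)}{1-\epsilon_e}\le\frac{f_e}{f_\mu}\big(1-\sqrt{1-B}\big)^2,\\
s_1s_3&\le\frac{\epsilon_e\epsilon_\mu+\epsilon_ey}{1-B}\le\frac1{1-B}\left(\frac{\Lambda^2}{4f_ef_\mu}+\frac{0.58\,\delta\,Y}{f_e}\right),\\
s_2s_3&=\frac{s_2\,\epsilon_\tau}{(1-\epsilon_e)(1-s_2)}\le\frac{Mw(Mw+Yb)}{1-Mw}\le\frac{M(1.04M+0.58Y)}{1-1.02M}.
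\end{aligned}\tag{22}
$$

Equation (4) converts these into the limits in Table II.

If the flux assumption of Ref. [7] is also granted, we can add the muon rate between 100 and 600 GeV to $\chi^2$. Let $F=1.645\,(\sigma_\phi^2+1/85044)^{1/2}$. Equations (14), (18) and (19) then give

$$
\left(\frac{f_e\epsilon_e}{1.02\,\delta}\right)^2+\left(\frac{\epsilon_e}{(1-\epsilon_e)F}\right)^2\le1. \tag{23}
$$

This yields $\epsilon_e\le0.0544$ for ratio and flux errors of 0.5% and 5%, and $\epsilon_e\le0.0922$ for 1% and 10%.

| Parameter | This work (ratio 0.5%) | Ref. [7] (flux 5%) | This work (ratio 1%) | Ref. [7] (flux 10%) |
|---|---|---|---|---|
| $\alpha_{11}\ge$ (flux assumed) | 0.972 | 0.970 | 0.952 | 0.944 |
| $\alpha_{11}\ge$ (flux free) | 0.961 | – | 0.939 | – |
| $\alpha_{22}\ge$ | 0.991 | 0.944 | 0.986 | 0.928 |
| $\alpha_{33}\ge$ | 0.968 | 0.945 | 0.963 | 0.932 |
| $\lvert\alpha_{21}\rvert\le$ | 0.019 | 0.022 | 0.031 | 0.025 |
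| $\lvert\alpha_{31}\rvert\le$ | 0.054 | 0.083 | 0.072 | 0.089 |
| $\lvert\alpha_{32}\rvert\le$ | 0.028 | 0.042 | 0.040 | 0.043 |

*Table II. Expected 90% C.L. sensitivities, with all other parameters and phases marginalized. Our entries are rounded conservatively, and only those in the first row use flux information.*

In the 0.5% scenario all six sensitivities improve, five of them with the flux left free. The allowed range of $1-\alpha_{22}$ shrinks by a factor of six. In the 1% scenario all improve except $|\alpha_{21}|$. With four times the yields of Table I, which is within the estimate of Ref. [17], the 0.5% scenario gives $\alpha_{11}\ge0.970$ even with a free flux.

The gain in $\alpha_{22}$ survives much larger systematic errors. Equation (15) alone gives $s_2\le(\delta+0.0255)/f_\mu$ as long as $\delta+0.0255<f_e$. This improves on 0.944 for any $\sigma_d<3.9\%$, without the DeepCore input.

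Our diagonal bounds are close to the exact marginalized values. In the 0.5% scenario, diagonal matrices with a single non-unit entry reach the boundary of the allowed region at $\alpha_{11}=0.962$, $\alpha_{22}=0.993$ and $\alpha_{33}=0.973$.

The gain in $\alpha_{33}$, and part of that in $\alpha_{31}$ and $\alpha_{32}$, relies on the DeepCore limit, which appeared after Ref. [7]. That limit constrains only a ratio of normalizations. FASERν2 supplies the absolute scale.

We finally compare with other neutrino data. Appearance searches give $|\alpha_{21}|\lesssim0.020$, $|\alpha_{31}|\lesssim0.087$ and $|\alpha_{32}|\lesssim0.013$ [5,16]. Our 0.5% forecast matches the first, improves the second, and falls short of the third. The fit of Ref. [5] quotes tighter limits than ours on $\alpha_{22}$ and the off-diagonal parameters, and weaker ones on $\alpha_{33}$ and, if the flux is assumed, on $\alpha_{11}$. However, it includes the zero-distance disappearance term that cancels for heavy states [8,9]. Earlier NC/CC measurements already probe $\alpha_{22}$ at about our level [11,12], but their beams contained few electron neutrinos. The 16% electron fraction at the LHC extends the test to $\alpha_{11}$, $\alpha_{21}$ and $\alpha_{31}$.

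## V. Conclusions

We have shown that the NC deficit in a mixed-flavor beam bounds a positive combination of the three row deficits of the leptonic mixing matrix. The bound, Eq. (7), holds for any flux, any phases and any number of heavy states, and a single heavy state saturates it.

Combined with existing DeepCore and NOMAD limits, it lets FASERν2 constrain all six non-unitarity parameters without a flux model. A 0.5% systematic error on the NC/CC ratio improves five of the previous sensitivities in this way, and the sixth improves under the previous flux assumption. Whether that precision can be reached requires a dedicated detector study.

The method applies only to states too heavy to be produced, since light sterile states reduce the NC and CC rates equally. For heavy states it offers a direct check by neutrino scattering, while electroweak and flavor limits remain stronger by more than an order of magnitude.
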